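\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
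\numberwithin{equation}{section}

\title{Universal cutoff and Gumbel profile for the transience\\ and mixing time of the SSEP with traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric simple exclusion process (SSEP) with traps on an arbitrary connected weighted graph with $n$ vertices. Its worst-case transience time and its worst-case mixing time are both $\lambda^{-1}(\log n+\mathcal O(1))$, where $\lambda$ is the smallest Dirichlet eigenvalue that can be obtained by making one vertex absorbing, and the error does not depend on the graph. Both times therefore exhibit cutoff along \emph{every} sequence of weighted graphs of diverging size, with no assumption on the geometry or on the rates. This was previously known for the ring, by work of Erignoux and Massouli\'e.

We further show that the shape of the cutoff is universal. On every such sequence, the transience probability and the total variation distance to equilibrium converge to the same Gumbel profile, and a single deep trap is asymptotically the worst initial configuration.
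\end{abstract}

\section*{Introduction}

A lattice gas with an absorbing phase transition relaxes in two stages. It first has to leave a set of transient configurations, to which it never returns, and only then can it freeze or approach equilibrium. A well-studied example is the one-dimensional Facilitated Exclusion Process (FEP) \cite{BESS20}, for which the first stage was the main obstacle to estimating the mixing time \cite{AC24}. To overcome it, Erignoux and Massouli\'e \cite{EM24} introduced the \emph{SSEP with traps} (SWT), which extends a model of Funaki \cite{Funaki99}. Particles follow a symmetric exclusion dynamics and are destroyed when they meet a trap. Each trap has a finite depth, and turns into an ordinary site once it is full.

On the ring with $K$ sites, it is proved in \cite{EM24} that the transience time and the mixing time of the SWT have cutoff at $K^2\log K/\pi^2$, with a window at most of order $K^2\log\log K$. It is conjectured there that a single deep trap is the worst initial configuration, and that the window is $K^2$. These estimates were used by Massouli\'e \cite{Mas24} to prove cutoff for the FEP. The model makes sense on any graph, as pointed out in \cite{EM24}, but the proof cuts the ring open near a surviving trap and is specific to dimension one. To our knowledge, cutoff for the SWT has not been established on any other family of graphs.

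\medskip

For other exclusion processes, cutoff is known under conditions on the graph. For the conservative SSEP it was obtained on the ring by Lacoin \cite{Lacoin17}, on tori by Chen \cite{Chen26}, and under a heat kernel bound by Hermon, Kozma and Salez \cite{HKS26}. For the reversible SSEP with reservoirs, Salez \cite{Salez23} showed that cutoff occurs on a sequence of networks if and only if the product condition holds; see \cite{Tran23} for unequal reservoirs on the segment. These results do not apply to the SWT, which is not reversible and does not preserve negative dependence \cite[Appendix C]{EM24}. The SWT is also related to two-type annihilation, where particles move independently and whose number of moves before extinction has been estimated on complete graphs, stars and expanders \cite{CJJ19,HK24a,HK24b}.

\medskip

In this article, we show that for the SWT \emph{no condition is needed}. On any connected weighted graph with $n$ vertices, the worst-case transience and mixing times equal $\lambda^{-1}\log n$ up to an error of order $\lambda^{-1}$, with constants that do not depend on the graph. Here $\lambda$ is a one-particle eigenvalue, and $\lambda^{-1}$ is within a factor $2$ of the maximal hitting time. Inside the window, the transience probability and the distance to equilibrium follow the same Gumbel curve, whatever the graph. This covers tori of every dimension, hypercubes, trees and expanders, as well as graphs with bottlenecks or arbitrarily inhomogeneous rates.

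\medskip

The main difficulty is that the position of the last trap is random, and depends on all the trajectories. A union bound over this position doubles the estimate of the transience time. Our proof has three steps.

First, there are never more traps than particles in the configurations that matter. The union bound can thus be postponed, and paid in instalments as the system empties. When about $k$ particles remain, it costs a factor of order $k$, while a suitably weighted particle count is concentrated up to a probability $e^{-c\sqrt k}$. Summing over scales gives the cutoff.

Second, if two traps survive until the cutoff time, then the effective resistance between them must be very small. The late traps therefore act as a single one, which gives the Gumbel profile for the transience time.

Third, the particles that remain when the last trap disappears are close to independent and quasi-stationary. Each of them reaches equilibrium faster than it would have been trapped, which gives the same profile for the mixing time.

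Several ingredients come from earlier work. The labelled construction and the reduction to critical configurations are those of \cite{EM24}. We use Liggett's comparison between stirring and independent walks \cite[Chapter VIII]{Liggett85}, a spectral bound of Aldous and Brown \cite{AB92}, and a classical coupling of the interchange process \cite[Chapter 14]{AF}. Poisson and Gumbel limits for the SSEP without traps were obtained from correlation estimates in \cite{Liggett09,CS23}, and our Poisson approximation is in the same spirit. We include proofs of the versions of these tools that we need.

\medskip

The article is organised as follows. Section \ref{sec:model} defines the model, states the results and gives examples. Section \ref{sec:tools} gathers estimates on the random walk and on the stirring process. We prove the cutoff in Section \ref{sec:cutoff}, and identify its profile in Section \ref{sec:profile}. The appendices contain the proofs of the random walk estimates and of a mixing bound for the SSEP.

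\subsection*{Notation and conventions}

\begin{itemize}
\item For functions on the vertex set $V$, we write $\scal fg=\sum_y f(y)g(y)$, $\|f\|=\scal ff^{1/2}$ and $|f|=\sum_y|f(y)|$. For a set $F$, $|F|$ is its cardinality and $\un_F$ its indicator.
\item For $g:V\to[0,\infty)$ and $F\subset V$, we write $g^F=\prod_{y\in F}g(y)$.
\item In subscripts and superscripts, the singleton $\{x\}$ is shortened to $x$.
\item $C$ denotes a universal constant whose value may change from line to line. Any other dependence is shown by a subscript.
\item $\Poi(\mu)$ is a Poisson random variable with mean $\mu$. Along a sequence of graphs, the index is kept implicit and limits are taken as $n\to\infty$.
\end{itemize}

\section{The SSEP with traps on a network: model and results}
\label{sec:model}

\subsection{Definition}

A \emph{network} $G=(V,c)$ is a set $V$ of $n\geq2$ sites, together with symmetric conductances $c(y,z)=c(z,y)\geq 0$, $y\neq z$, whose support is a connected graph. A configuration is an element $\xi\in\{k\in\Z:k\leq1\}^V$. Site $y$ holds a particle if $\xi_y=1$, is empty if $\xi_y=0$, and is a trap of depth $-\xi_y$ if $\xi_y<0$. The SWT on $G$ is the Markov process with generator
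\begin{equation}\label{eq:gene}
\mathscr L f(\xi)=\sum_{y\neq z}c(y,z)\,\un_{\{\xi_y=1,\ \xi_z\leq0\}}\big\{f(\xi-\un_y+\un_z)-f(\xi)\big\}.
\end{equation}
We denote by $\bP_\xi$ its law started from $\xi$, and we set
\[
A(\xi)=\{x:\xi_x<0\},\qquad B(\xi)=\{y:\xi_y=1\},\qquad S(\xi)=\sum_{y\in V}\xi_y .
\]
These are the set of traps, the set of particles and the \emph{number of excess particles}. The last one is conserved by the dynamics.

\subsection{Transient, frozen and ergodic states}

A configuration is \emph{frozen} if it has no particle, \emph{ergodic} if it has no trap, and \emph{transient} otherwise. It is \emph{critical} if $S(\xi)=0$. Let $T$ be the first time at which the process is not transient. It is never transient again afterwards. If $S(\xi)=s\geq0$, then after time $T$ the process is a SSEP with $s$ particles, and it converges to the uniform law $\pi_s$ on such configurations. For $0\leq s\leq n$, let
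\[
p_{G,s}(t)=\max_{S(\xi)=s}\bP_\xi(T>t),\qquad d_{G,s}(t)=\max_{S(\xi)=s}\dtv\big(\bP_\xi(\xi(t)\in\cdot),\pi_s\big).
\]
The worst-case transience probability and distance to equilibrium are
\[
p_G(t)=\sup_\xi\bP_\xi(T>t),\qquad d_G(t)=\max_{0\leq s\leq n}d_{G,s}(t),
\]
where the supremum is over all configurations. As in \cite{EM24}, the $\eps$-\emph{transience time} and $\eps$-\emph{mixing time} are
\[
\theta_G(\eps)=\inf\{t\geq0:p_G(t)\leq\eps\},\qquad \tau_G(\eps)=\inf\{t\geq0:d_G(t)\leq\eps\}.
\]
We define $\theta_{G,s}(\eps)$ and $\tau_{G,s}(\eps)$ in the same way from $p_{G,s}$ and $d_{G,s}$.

For $x\in V$ and $0\leq s\leq n-2$, the \emph{single-trap configuration} $\xi^{x,s}$ has a trap of depth $n-1-s$ at $x$, and a particle on every other site.

\subsection{Transience and mixing time}

Our results involve only the random walk $X$ with jump rates $c$. We write $\PP_y$ for its law started from $y$, and $H_A$ for its hitting time of $A\subset V$. Its generator and Dirichlet form are
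\[
\Delta f(y)=\sum_z c(y,z)\big(f(z)-f(y)\big),\qquad \D(f)=\sum_{\{y,z\}}c(y,z)\big(f(y)-f(z)\big)^2 .
\]
Let $\gamma$ be the spectral gap of $-\Delta$. For $\emptyset\neq A\subsetneq V$, set
\begin{equation}\label{eq:lambda}
\lambda_A=\min\Big\{\frac{\D(f)}{\|f\|^2}:\ f\neq0,\ f=0\text{ on }A\Big\},\qquad\text{and}\qquad \lambda=\min_{x\in V}\lambda_x .
\end{equation}

\begin{theorem}[Cutoff on every network]\label{thm:cutoff}
There is a universal constant $C$ such that, for every network and every $t\geq0$,
\begin{equation}\label{eq:main}
1-\exp\Big(-\frac n2e^{-\lambda t}\Big)\ \leq\ p_G(t)\ \leq\ d_G(t)\ \leq\ Cne^{-\lambda t}.
\end{equation}
Consequently, for all $0<\eps<1$,
\[
\log n-\log\Big(2\log\frac1{1-\eps}\Big)\ \leq\ \lambda\,\theta_G(\eps)\ \leq\ \lambda\,\tau_G(\eps)\ \leq\ \log n+\log\frac C\eps .
\]
In particular, along any sequence of networks with $n\to\infty$, the transience time and the mixing time both exhibit cutoff at $\lambda^{-1}\log n$, with window $\lambda^{-1}$.
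\end{theorem}

To describe the transition inside the window, define
\[
m_x(t)=\sum_{y\in V}\PP_y(H_x>t),\qquad m(t)=\max_{x\in V}m_x(t).
\]
The function $m$ is continuous, and strictly decreasing from $n-1$ to $0$. Let $t^\star$ be the solution of $m(t^\star)=1$, and let $x^\star$ be a site such that $m_{x^\star}(t^\star)=1$. We will see in \eqref{eq:m} that $\log(n/2)\leq\lambda t^\star\leq\log n$.

\begin{theorem}[Universal Gumbel profile]\label{thm:profile}
Along any sequence of networks with $n\to\infty$, for every $v\in\R$,
\begin{equation}\label{eq:gumbel}
\lim p_G\Big(t^\star+\frac v\lambda\Big)=\lim d_G\Big(t^\star+\frac v\lambda\Big)=1-\exp(-e^{-v}).
\end{equation}
Moreover, a single trap is asymptotically the worst case: for every fixed integer $s\geq0$,
\begin{equation}\label{eq:poisson}
\lim p_{G,s}\Big(t^\star+\frac v\lambda\Big)=\lim\bP_{\xi^{x^\star,s}}\Big(T>t^\star+\frac v\lambda\Big)=\PP\big(\Poi(e^{-v})>s\big).
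\end{equation}
\end{theorem}

Our third result gives the dependence on the number of excess particles. On the ring, its first part is \cite[Lemma 4.5]{EM24}, up to a factor $\log\log K$ in the error term.

\begin{theorem}[Excess particles]\label{thm:excess}
For every network, all $0\leq s\leq n-2$ and all $0<\eps<1$,
\[
\Big|\lambda\,\theta_{G,s}(\eps)-\log\frac n{s+1}\Big|\leq C_\eps,\qquad \lambda\,\tau_{G,s}(\eps)\leq\log\frac n{\sqrt{s+1}}+C_\eps .
\]
In particular, the transience time exhibits cutoff on every sequence of networks when $s=o(n)$.
\end{theorem}

When the walk mixes much faster than it hits points, this also determines the mixing time for each $s$. Let $t_{\mathrm{mix}}$ be the $\frac14$-mixing time of $X$.

\begin{corollary}\label{cor:fast}
Consider a sequence of networks and of integers $s\geq0$, with $n\to\infty$ and $\limsup s/n<1$. If $t_{\mathrm{mix}}\log n=o\big(\lambda^{-1}\log\frac n{s+1}\big)$, then for all $0<\eps<1$,
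\[
\theta_{G,s}(\eps)\sim\tau_{G,s}(\eps)\sim\frac1\lambda\log\frac n{s+1}.
\]
\end{corollary}

Theorems \ref{thm:cutoff} and \ref{thm:excess} and Corollary \ref{cor:fast} are proved in Section \ref{sec:cutoff}. Theorem \ref{thm:profile} is proved in Section \ref{sec:profile}.

\begin{remark}[The time scale]
Let $t_{\mathrm{hit}}=\max_{x,y}\E_y[H_x]$, and let $\pi$ be the uniform law on $V$. The mean of $H_x$ under the quasi-stationary distribution is $1/\lambda_x$, and $\E_\pi[H_x]\leq1/\lambda_x$. Since $t_{\mathrm{hit}}\leq2\max_x\E_\pi[H_x]$ by \cite[Lemma 10.2]{LP17}, we have $t_{\mathrm{hit}}/2\leq\lambda^{-1}\leq t_{\mathrm{hit}}$.
\end{remark}

\begin{remark}[Why no condition is needed]
For a prescribed position of the trap, cutoff can fail. Attach one extra site to a complete graph with unit conductances, by an edge of conductance $1/n$. If the trap of $\xi^{x,0}$ lies in the complete graph, then $T/n$ is asymptotically exponential. However, the worst position for the trap is the extra site, and all the particles are then equally slow to reach it. This is a general fact. We always have $\gamma\geq2\lambda$, and this forces the principal eigenfunction of the worst trap to be spread over a positive fraction of the network; see Lemma \ref{lem:rw}.
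\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{thm:profile} shows that a single trap is the worst configuration in the limit, and not for each fixed network and time. When $\lambda$ and $\gamma$ are comparable and $s$ is a power of $n$, Theorem \ref{thm:excess} gives the order of $\tau_{G,s}$ but not its constant. The symmetry of the rates is used throughout. Finally, the mapping of \cite{EM24} between the SWT and the FEP is one-dimensional, so we obtain nothing on the FEP in higher dimension.
\end{remark}

\subsection{Examples}

Integrating in time the bounds of Lemma \ref{lem:rw} below gives $\E_\pi[H_x]\leq1/\lambda_x\leq\E_\pi[H_x]+1/\gamma$, as in \cite{AB92}. On a vertex-transitive graph, $\E_\pi[H_x]$ is the sum of the inverses of the non-zero eigenvalues of $-\Delta$ \cite[Chapter 3]{AF}. This yields the last four lines of Table \ref{tab:ex}, where $g_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\big(2\sum_i(1-\cos k_i)\big)^{-1}dk$.

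\begin{table}[ht]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|l|c|c|}
\hline
Graph & Window $\lambda^{-1}$ & Cutoff time\\
\hline
Ring $\Z/K\Z$ & $K^2/\pi^2$ & $K^2\log K/\pi^2$\\
Torus $(\Z/L\Z)^2$ & $L^2\log L/(2\pi)$ & $L^2(\log L)^2/\pi$\\
Torus $(\Z/L\Z)^d$, $d\geq3$ fixed & $g_dL^d$ & $d\,g_dL^d\log L$\\
Hypercube $\{0,1\}^d$ & $2^d/d$ & $2^d\log2$\\
Complete graph on $n$ sites & $1$ & $\log n$\\
\hline
\end{tabular}
\caption{First-order asymptotics of the transience and mixing times, for unit conductances.}
\label{tab:ex}
\end{table}

On the ring, $\lambda=2-2\cos(\pi/K)$ and the principal eigenfunction is a sine. We get $t^\star=\frac{K^2}{\pi^2}\log\frac{8K}{\pi^2}+o(K^2)$, and the window is the one conjectured in \cite[Remark 1]{EM24}. Corollary \ref{cor:fast} applies to the two-dimensional torus for all $s=o(n)$. It applies to tori of dimension $d\geq3$, hypercubes and bounded-degree expanders whenever $\limsup s/n<1$.

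\section{Random walks and stirring}
\label{sec:tools}

Multiplying all conductances by a constant is a change of time unit. \textbf{From now on, we assume that $\lambda=1$.}

\subsection{Random walk estimates}

For $A\subset V$, possibly empty, define the killed semigroup and the survival probability by
\[
P^A_tf(y)=\E_y\big[f(X_t);\,H_A>t\big],\qquad u^A_t=P^A_t\un .
\]
We write $P_t=P_t^\emptyset$. These operators are symmetric, and $m_x(t)=|u^x_t|$. For $\emptyset\ne A\subsetneq V$, let $\varphi_A$ be a minimiser in \eqref{eq:lambda} with $\varphi_A\geq0$ and $\|\varphi_A\|=1$. One exists because taking absolute values does not increase $\D$. The following lemma is proved in Appendix \ref{app:rw}.

\begin{lemma}\label{lem:rw}
Let $t>0$, $x,y\in V$, $f:V\to\R$ and $\emptyset\neq A\subsetneq V$.
\begin{enumerate}[(i)]
\item $\gamma\geq2$.
\item $\|P^A_t\un_y\|^2\leq\|P_t\un_y\|^2\leq\frac1n\big(1+\frac1{2et}\big)$.
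\item $\|P^A_tf\|\leq e^{-\lambda_At}\|f\|$, $\ |u^A_t|\leq ne^{-\lambda_At}$, and $u^A_t(y)\leq2e^{-t}$.
\item $\scal{\varphi_A}{\un}^2\geq n(1-\lambda_A/\gamma)$, and $|u_t^A|\geq\scal{\varphi_A}{\un}^2e^{-\lambda_At}$.
\item $\|P^x_tf-e^{-\lambda_xt}\scal{\varphi_x}f\varphi_x\|\leq e^{-2t}\|f\|$.
\end{enumerate}
\end{lemma}

Applying (iii) to every site, and (i) and (iv) to a site with $\lambda_x=1$, we obtain
\begin{equation}\label{eq:m}
\frac n2e^{-t}\ \leq\ \Big(1-\frac1\gamma\Big)ne^{-t}\ \leq\ m(t)\ \leq\ ne^{-t}.
\end{equation}

\subsection{Stirring construction and attractiveness}

Give each edge $\{y,z\}$ an independent Poisson clock of rate $c(y,z)$, and let $(\mathcal F_t)$ be the associated filtration. When the clock of $\{y,z\}$ rings, perform the update
\begin{equation}\label{eq:update}
(\xi_y,\xi_z)\ \longmapsto\ (\xi_z^+-\xi_y^-,\ \xi_y^+-\xi_z^-),
\end{equation}
where $k^\pm=\max(\pm k,0)$. This produces the process with generator \eqref{eq:gene}. We write $A_t=A(\xi(t))$, $B_t=B(\xi(t))$ and $N_t=|B_t|$. The set $A_t$ is non-increasing in $t$. If $S(\xi)=s\geq0$, the total depth of the traps is $N_t-s$, so that
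\begin{equation}\label{eq:few}
|A_t|\leq N_t,\qquad\text{and}\qquad \{T>t\}=\{A_t\neq\emptyset\}=\{N_t>s\}.
\end{equation}

The next lemma is \cite[Lemma 4.4]{EM24}, whose proof works on any network.

\begin{lemma}\label{lem:critical}
We have $p_G=p_{G,0}=d_{G,0}$.
\end{lemma}
\begin{proof}
The map \eqref{eq:update} is non-decreasing, so the construction preserves the order between configurations. If $S(\xi)\geq0$, remove particles to get a critical $\xi'\leq\xi$. Whenever $\xi(t)$ has a trap, so does $\xi'(t)$. If $S(\xi)<0$, reduce the depth of traps to get a critical $\xi'\geq\xi$. Whenever $\xi(t)$ has a particle, so does $\xi'(t)$. A critical configuration is transient unless it is identically zero, and $\pi_0$ is the Dirac mass at zero. Both identities follow.
\end{proof}

We now place a \emph{marker} on each site, and swap the markers at $y$ and $z$ whenever the clock of $\{y,z\}$ rings. Each marker performs the random walk $X$. Each particle can be regarded as following a marker, until that marker enters a site which is currently a trap. For $A,F\subset V$ and $r\leq t$, define
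\[
Z^A_{r,t}(F)=\left\{\begin{array}{c}\text{positions at time $t$ of the markers that were in $F$}\\ \text{at time $r$ and did not visit $A$ during $[r,t]$}\end{array}\right\},
\]
and write $Z^A_t=Z^A_{0,t}$. Since traps can only disappear,
\begin{equation}\label{eq:sandwich}
Z^{A_r}_{r,t}(B_r)\ \subset\ B_t\ \subset\ Z^A_{r,t}(B_r)\qquad\text{for every }A\subset A_t .
\end{equation}
For the single-trap configuration $\xi^{x,s}$, we have exactly
\begin{equation}\label{eq:single}
\{T>t\}=\{|Z^x_t(V)|>s\}.
\end{equation}

\subsection{Comparison with independent walks}

For fixed $A$, the process $Z^A_t(F)$ is a SSEP absorbed on $A$. Unlike the SWT, it can be compared with independent walks. For $F,F'\subset V\setminus A$ of the same cardinality, let
\[
Q^A_t(F,F')=\PP\big(Z^A_t(F)=F'\big).
\]
This is a sub-Markov semigroup on sets of any given size. It is symmetric, because its generator is. For $A=\emptyset$ it is the semigroup of the SSEP. For $g\geq0$ vanishing on $A$, we write $Q^A_tg^\bullet(F)=\sum_{F'}Q^A_t(F,F')g^{F'}$, and we set
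\begin{equation}\label{eq:err}
\Err^A_t(g)=\int_0^t\D(P^A_rg)\,\big(\max_yu^A_{t-r}(y)\big)^2\,dr .
\end{equation}
Since $\frac d{dr}\|P^A_rg\|^2=-2\D(P^A_rg)$, we always have $\Err^A_t(g)\leq\|g\|^2/2$.

\begin{lemma}[Liggett's inequality, with its error term]\label{lem:liggett}
Let $A\subset V$, $F\subset V\setminus A$ and $g:V\to[0,\infty)$.
\begin{enumerate}[(i)]
\item If $g=1$ on $A$, then $\E\big[g^{Z^A_t(F)}\big]\leq\big(1+P^A_t(g-1)\big)^F$.
\item If $g=0$ on $A$, then $Q^A_tg^\bullet(F)\leq(P^A_tg)^F$, with equality if $|F|\leq1$. Moreover, for $k\geq2$,
\[
\sum_{F\subset V\setminus A,\ |F|=k}\Big\{(P^A_tg)^F-Q^A_tg^\bullet(F)\Big\}\leq\Err^A_t(g)\,\frac{|P^A_tg|^{k-2}}{(k-2)!}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_t(y)=\E_y[g(X_{t\wedge H_A})]\geq0$. This equals $1+P^A_t(g-1)$ in case (i), and $P^A_tg$ in case (ii). For $F\subset V\setminus A$,
\[
\partial_t\,g_t^F=\sum_{y\in F}\sum_{z\in V}c(y,z)\big(g_t(z)-g_t(y)\big)\,g_t^{F\setminus y}.
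\]
The terms with $z\notin F$ add up to a generator applied to $F\mapsto g_t^F$. It is the generator of $Z^A$ in case (i), and that of $Q^A$ in case (ii). The terms with $z\in F$ add up to
\[
R_t(F)=\sum_{\{y,z\}\subset F}c(y,z)\big(g_t(y)-g_t(z)\big)^2g_t^{F\setminus\{y,z\}}\geq0 .
\]
Duhamel's formula gives (i). In case (ii), it gives $g_t^F-Q^A_tg^\bullet(F)=\int_0^tQ^A_{t-r}R_r(F)\,dr$, which is non-negative and vanishes if $|F|\leq1$. For $g=\un_{V\setminus A}$, this shows that $Q^A_t\un(F)\leq(u^A_t)^F$. By symmetry of $Q^A$, summing over $|F|=k$,
\[
\sum_FQ^A_{t-r}R_r(F)\leq\sum_FR_r(F)\,(u^A_{t-r})^F\leq\D(g_r)\big(\max_y u^A_{t-r}(y)\big)^2\,\frac{\scal{g_r}{u^A_{t-r}}^{k-2}}{(k-2)!}.
\]
It remains to note that $\scal{g_r}{u^A_{t-r}}=|g_t|$.
\end{proof}

For $f:V\to[0,\infty)$, let $\Pi_f$ be a Poisson point process on $V$ with intensity $f$. We identify a set with its indicator, so that $\PP(\Pi_f=F)=e^{-|f|}f^F$.

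\begin{corollary}\label{cor:Z}
Let $B\subset V\setminus A$, $Z=Z^A_t(B)$ and $\rho=P^A_t\un_B$.
\begin{enumerate}[(i)]
\item For $w:V\to[-\infty,\infty)$, we have $\E\exp\big(\sum_{y\in Z}w(y)\big)\leq\exp\scal\rho{e^w-1}$.
\item If $0\leq w\leq\beta$, $\scal\rho w\leq M$ and $0<a\leq2M$, then $\PP\big(\scal w{\un_Z}>M+a\big)\leq\exp\big(-\frac{a^2}{4\beta M}\big)$.
\item For $k\geq1$, we have $\PP(|Z|\geq k)\leq|\rho|^k$.
\item For any $f\geq0$, the total variation distance between the laws of $Z$ and $\Pi_f$ is at most
\[
2e^{2|\rho|}\,\Err^A_t(\un_B)+\|\rho\|^2+|\rho-f| .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Lemma \ref{lem:liggett}(i) with $g=e^w$ outside $A$, then use $1+b\leq e^b$ and the symmetry of $P^A_t$. For (ii), take $\vartheta=a/(2\beta M)\leq1/\beta$. Then $e^{\vartheta w}-1\leq(\vartheta+\beta\vartheta^2)w$, so by (i) and Markov's inequality the probability is at most $\exp(-\vartheta a+\beta M\vartheta^2)$.

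A set $F\subset V\setminus A$ is contained in $Z$ if and only if the markers from some subset of $B$, necessarily unique, all avoid $A$ and occupy exactly $F$ at time $t$. By symmetry of $Q^A_t$,
\[
\PP(F\subset Z)=Q^A_t\un_B^\bullet(F)\leq\rho^F .
\]
Summing over $|F|=k$ gives (iii). For (iv), let $W$ contain each site $y$ independently with probability $\rho(y)\leq1$. By inclusion-exclusion and Lemma \ref{lem:liggett}(ii),
\[
\sum_F\big|\PP(Z=F)-\PP(W=F)\big|\leq\sum_F2^{|F|}\big\{\rho^F-\PP(F\subset Z)\big\}\leq4e^{2|\rho|}\Err^A_t(\un_B).
\]
Coupling site by site, $W$ is within total variation distance $\|\rho\|^2$ of $\Pi_\rho$, which is within $|\rho-f|$ of $\Pi_f$.
\end{proof}

Markers starting in $A$ play no role, so the corollary applies to $Z^A_t(V)$ with $B=V\setminus A$ and $\rho=u^A_t$.

\section{Proof of Theorems \ref{thm:cutoff} and \ref{thm:excess}}
\label{sec:cutoff}

\subsection{Lower bounds}

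Let $x$ achieve the maximum in $m(t)$, and let $Z=Z^x_t(V)$. Corollary \ref{cor:Z}(i), with $w=-\infty$ and with $w=-1$, gives
\[
\PP(Z=\emptyset)\leq e^{-m(t)},\qquad \PP(|Z|\leq s)\leq e^{s-m(t)/2}.
\]
Together with \eqref{eq:single} and \eqref{eq:m}, this yields for $0\leq s\leq n-2$
\begin{equation}\label{eq:lower}
p_{G,0}(t)\geq1-\exp\Big(-\frac n2e^{-t}\Big),\qquad p_{G,s}(t)\geq1-\exp\Big(s-\frac n4e^{-t}\Big).
\end{equation}

\subsection{Upper bound on the number of particles}

The following lemma is one instalment of the union bound. It only involves the traps that are present at the beginning of the time interval.

\begin{lemma}\label{lem:step}
Let $r<r'$, let $0<a\leq2M$, and for each $x\in V$ let $w^x:V\to[0,\beta]$ be deterministic. On the event that $|A_r|\leq L$ and $\scal{P^x_{r'-r}w^x}{\un_{B_r}}\leq M$ for all $x\in A_r$, we have
\[
\bP_\xi\Big(\exists x\in A_{r'}:\ \scal{w^x}{\un_{B_{r'}}}>M+a\ \Big|\ \mathcal F_r\Big)\leq L\exp\Big(-\frac{a^2}{4\beta M}\Big).
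\]
\end{lemma}
\begin{proof}
If $x\in A_{r'}$, then $x\in A_r$, and $B_{r'}\subset Z^x_{r,r'}(B_r)$ by \eqref{eq:sandwich}. Conditionally on $\mathcal F_r$, apply Corollary \ref{cor:Z}(ii) to $Z^x_{r,r'}(B_r)$ for each $x\in A_r$.
\end{proof}

We can now show that, as long as a trap remains, the number of particles decays at least at the rate imposed by the worst single trap.

\begin{proposition}\label{prop:key}
Let $\xi$ be a configuration with $N_0$ particles and $S(\xi)\geq0$. For all $t\geq0$ and all $b\geq\max(1,N_0e^{-t})$,
\[
\bP_\xi\big(T>t,\ N_t>8b\big)\leq Ce^{-b/C}.
\]
\end{proposition}
\begin{proof}
We may assume $t>0$. Let $J=\lceil t\rceil$, and $t_j=(t-j)^+$ for $0\leq j\leq J$, so that $0=t_J<\dots<t_0=t$. For $x\in V$, define the weights
\[
w^x_j=\sum_{i=0}^je^{-2i}\,u^x_{t_i-t_j}.
\]
The term $i=0$ counts the particles expected to avoid $x$ until time $t$. The other terms make the weight bounded below, so that it also controls the current number of particles. Indeed, $w_0^x=\un_{V\setminus x}$, and for $j\geq1$,
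\begin{equation}\label{eq:weights}
w^x_j=P^x_{t_{j-1}-t_j}w^x_{j-1}+e^{-2j}\un_{V\setminus x}.
\end{equation}
By Lemma \ref{lem:rw}(iii) and since $\sum_{i\geq0}e^{-i}\leq2$, we have $w^x_j\leq4e^{-j}$ for $j<J$, and $w^x_J\leq4e^{-t}$. Set
\[
Y_j=\max_{x\in A_{t_j}}\scal{w^x_j}{\un_{B_{t_j}}},\qquad M_j=4b+b\sum_{i=j+1}^Je^{-i/4}\in[4b,8b],
\]
with $\max\emptyset=0$. Then $Y_J\leq4N_0e^{-t}\leq M_J$, and $Y_0=N_t$ on $\{T>t\}$.

Fix $1\leq j\leq J$ and assume that $Y_j\leq M_j$. If $A_{t_j}\neq\emptyset$, then by \eqref{eq:few} and \eqref{eq:weights},
\[
|A_{t_j}|\leq N_{t_j}\leq e^{2j}Y_j\leq8be^{2j}.
\]
Also by \eqref{eq:weights}, $\scal{P^x_{t_{j-1}-t_j}w^x_{j-1}}{\un_{B_{t_j}}}\leq M_j$ for all $x\in A_{t_j}$. We apply Lemma \ref{lem:step} between the times $t_j$ and $t_{j-1}$, with $\beta=4e^{1-j}$, $M=M_j$ and $a=be^{-j/4}$. This gives
\[
\bP_\xi\big(Y_j\leq M_j,\ Y_{j-1}>M_{j-1}\big)\leq8be^{2j}\exp\Big(-\frac{be^{j/2}}{128e}\Big).
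\]
As $b\geq1$, we have $be^{j/2}\geq(b+e^{j/2})/2$. The sum of the right-hand side over $j\geq1$ is therefore at most $Ce^{-b/C}$, and it bounds $\bP_\xi(Y_0>8b)$.
\end{proof}

\begin{corollary}\label{cor:tail}
Let $\xi$ have $N_0$ particles and $S(\xi)=s\geq0$. For all $t\geq0$,
\begin{equation}\label{eq:tail}
\bP_\xi(T>t)\leq C\,\frac{N_0e^{-t}}{s+1},\qquad\text{and if }s\geq1,\qquad\bP_\xi(T>t)\leq C\Big(\frac{N_0e^{-t}}s\Big)^2 .
\end{equation}
\end{corollary}
\begin{proof}
For $s\geq1$, the first bound follows from the second by taking square roots. We thus prove the first for $s=0$ and the second for $s\geq1$. We may assume $N_0\geq1$. Let $\mu=N_0e^{-t}$.

Suppose that $\mu\geq1$. There is nothing to prove unless $s>8\mu$. In that case, \eqref{eq:few} and Proposition \ref{prop:key} with $b=s/8$ give $\bP_\xi(T>t)\leq Ce^{-s/C}\leq C/s^2$, which is enough.

Suppose that $\mu<1$. Let $r=\log N_0<t$ and $N=N_r\un_{\{T>r\}}$. By Proposition \ref{prop:key}, the moments of $N$ are bounded by universal constants. If $T>t$, then $N>s$, and by \eqref{eq:sandwich} some $x\in A_r$ satisfies $|Z^x_{r,t}(B_r)|\geq s+1$. Given $\mathcal F_r$, there are at most $N$ choices for $x$, and each of these cardinalities has mean at most $2Ne^{-(t-r)}=2N\mu$. By Corollary \ref{cor:Z}(iii) with $k=\min(s+1,2)$,
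\[
\bP_\xi(T>t)\leq\bE_\xi\big[N(2N\mu)^k;\ N>s\big].
\]
This is at most $2\mu\,\bE_\xi[N^2]$ if $s=0$, and at most $4\mu^2\,\bE_\xi[N^5]/s^2$ if $s\geq1$.
\end{proof}

\subsection{Mixing time for the SWT}

The ergodic phase is controlled by the next estimate, proved in Appendix \ref{app:ssep}.

\begin{lemma}\label{lem:ssep}
From any initial configuration, the law at time $t$ of the SSEP on $G$ with $s$ particles is within total variation distance $4se^{-2t}$ of $\pi_s$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:cutoff} and \ref{thm:excess}]
We claim that for $0\leq s\leq n$ and $t\geq0$,
\begin{equation}\label{eq:ds}
d_{G,s}(t)\leq C\,\frac{ne^{-t}}{\sqrt{s+1}}.
\end{equation}
For $s=0$, this follows from Lemma \ref{lem:critical} and \eqref{eq:tail}. For $s\geq1$, we may assume that $ne^{-t}\leq\sqrt s$. Define $r$ by $e^{2r}=ne^ts^{-3/2}$. Our assumption and $1\leq s\leq n$ imply that $0\leq r\leq t$. By the Markov property at time $r$, \eqref{eq:tail} and Lemma \ref{lem:ssep},
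\[
d_{G,s}(t)\leq C\Big(\frac{ne^{-r}}s\Big)^2+4se^{-2(t-r)}=(C+4)\frac{ne^{-t}}{\sqrt s},
\]
which proves the claim.

Now \eqref{eq:main} follows from \eqref{eq:lower}, Lemma \ref{lem:critical} and \eqref{eq:ds}. The rest of Theorem \ref{thm:cutoff} is obtained by inverting \eqref{eq:main}. In the same way, Theorem \ref{thm:excess} is obtained by inverting \eqref{eq:lower}, \eqref{eq:tail} and \eqref{eq:ds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fast}]
Let $\Lambda=\log\frac n{s+1}$. We first show that $\theta_{G,s}(\eps)\sim\Lambda$. Passing to subsequences, we may assume that $s/n$ converges. If the limit is $0$, Theorem \ref{thm:excess} applies.

Otherwise, $\Lambda$ has a positive finite limit. The assumption gives $t_{\mathrm{mix}}\to0$, and hence $\gamma\to\infty$, since $t_{\mathrm{mix}}\geq(\log2)/\gamma$. By \eqref{eq:m}, $m(t)\sim ne^{-t}$ uniformly in $t$. Fix a small $\eta>0$. At time $\Lambda+\eta$, use \eqref{eq:sandwich}, a union bound over the position of a trap, and Corollary \ref{cor:Z}(ii) with $M=(s+1)e^{-\eta}$. This gives
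\[
p_{G,s}(\Lambda+\eta)\leq n\exp\big(-(s-M)^2/4M\big)\to0 .
\]
At time $\Lambda-\eta$, use \eqref{eq:single} and Corollary \ref{cor:Z}(i) with $w=-\eta/2$. This gives
\[
1-p_{G,s}(\Lambda-\eta)\leq\exp\Big(s\Big[\frac\eta2-e^{\eta/2}(e^{\eta/2}-1)+o(1)\Big]\Big)\to0 .
\]
Hence $\theta_{G,s}(\eps)\sim\Lambda$ in both cases.

Oliveira \cite[Theorem 1.1]{Oliveira13} proved that on any network, for any number of particles and any $\eps'<1/2$, the $\eps'$-mixing time of the SSEP is at most $Ct_{\mathrm{mix}}\log(n/\eps')$. Therefore
\[
\theta_{G,s}(\eps)\leq\tau_{G,s}(\eps)\leq\theta_{G,s}(\eps/2)+Ct_{\mathrm{mix}}\log(2n/\eps),
\]
and the last term is $o(\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{thm:profile}}
\label{sec:profile}

Throughout this section, we fix a sequence of networks, a real number $v$ and an integer $s\geq0$. We set
\[
t=t^\star+v,\qquad\mu=e^{-v},\qquad R=\max(1,2\mu).
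\]
By \eqref{eq:m}, $t=\log n+\mathcal O(1)$, and $m(t)\leq ne^{-t}\leq R$. The terms $o(1)$ may depend on $v$ and $s$, but they are uniform over initial configurations.

\subsection{Transience time with a unique trap}

\begin{lemma}\label{lem:mu}
We have $m_{x^\star}(t)\to\mu$ and $m(t)\to\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rw}(v), for $r\in\{t^\star,t\}$ and uniformly in $x$,
\[
m_x(r)=\scal{\varphi_x}\un^2e^{-\lambda_xr}+o(1).
\]
Consider a sequence of sites $x$ such that $m_x(t^\star)$ or $m_x(t)$ stays bounded away from $0$. Since $\scal{\varphi_x}\un^2\leq n$, we must have $\lambda_x\to1$. As $m_x(t^\star)\leq1$, it follows that $m_x(t)=\mu\,m_x(t^\star)+o(1)$. Taking $x=x^\star$ gives the first limit, and $\liminf m(t)\geq\mu$. Taking for $x$ a maximiser of $m_x(t)$ then gives $\limsup m(t)\leq\mu$.
\end{proof}

\begin{lemma}\label{lem:unique}
We have $\bP_{\xi^{x^\star,s}}(T>t)\to\PP(\Poi(\mu)>s)$.
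\end{lemma}
\begin{proof}
Let $x=x^\star$ and $\rho_r=u^x_r$, so that $\|\rho_r\|^2\leq ne^{-2r}$. By Lemma \ref{lem:rw}(iii) and an integration by parts,
\[
\Err^x_t(\un_{V\setminus x})\leq-2\int_0^te^{-2(t-r)}\frac d{dr}\|\rho_r\|^2\,dr\leq2ne^{-2t}(1+2t)\to0 .
\]
By Corollary \ref{cor:Z}(iv) with $f=\rho_t$ and Lemma \ref{lem:mu}, $|Z^x_t(V)|$ converges in law to $\Poi(\mu)$. We conclude with \eqref{eq:single}.
\end{proof}

\subsection{The configuration shortly before the cutoff time}

We turn to general initial configurations. Let
\[
\ell=\Big\lfloor\frac{\log\log n}{20}\Big\rfloor,\qquad\delta=(\log n)^{-1/2},\qquad\text{so that}\qquad\ell\to\infty,\quad e^{3\ell}\delta^{1/3}\to0 .
\]
We call a configuration $\zeta$ \emph{good} if it has no trap, or if the three following conditions hold:
\begin{enumerate}[(G1)]
\item $|B(\zeta)|\leq8Re^\ell$;
\item $\scal{u^x_\ell}{\un_{B(\zeta)}}\leq m(t)+4e^{-\ell/4}$ for all $x\in A(\zeta)$;
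\item $\lambda_{\{x,x'\}}\leq1+\delta$ for all $x,x'\in A(\zeta)$, distinct or not.
\end{enumerate}

\begin{proposition}\label{prop:good}
Uniformly over $\xi$ with $S(\xi)=s$, the configuration $\xi(t-\ell)$ is good with probability $1-o(1)$.
\end{proposition}
\begin{proof}
As before, let $J=\lceil t\rceil$ and $t_j=(t-j)^+$.

\smallskip
\textbf{Condition (G1).} Apply Proposition \ref{prop:key} at time $t_j$ with $b=Re^j$, and sum over $\ell\leq j\leq J$. With probability $1-o(1)$, for all these $j$,
\begin{equation}\label{eq:G1}
A_{t_j}=\emptyset\qquad\text{or}\qquad|A_{t_j}|\leq N_{t_j}\leq8Re^j .
\end{equation}

\textbf{Condition (G2).} For $\ell\leq j\leq J$, set
\[
Y_j=\max_{x\in A_{t_j}}\scal{u^x_{t-t_j}}{\un_{B_{t_j}}},\qquad M_j=m(t)+\sum_{i=j+1}^Je^{-i/4}\leq R+4 .
\]
Then $Y_J\leq m(t)=M_J$. For $\ell<j\leq J$, apply Lemma \ref{lem:step} between $t_j$ and $t_{j-1}$, with $w^x=u^x_{j-1}$, $\beta=2e^{1-j}$, $M=M_j$ and $a=e^{-j/4}$. We have $a\leq2M$ for large $n$, because $m(t)\to\mu$. We get
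\[
\bP_\xi\big(|A_{t_j}|\leq8Re^j,\ Y_j\leq M_j,\ Y_{j-1}>M_{j-1}\big)\leq8Re^j\exp\Big(-\frac{e^{j/2}}{8e(R+4)}\Big).
\]
The sum over $j>\ell$ tends to $0$. Together with \eqref{eq:G1}, this shows that $Y_\ell\leq M_\ell\leq m(t)+4e^{-\ell/4}$ with probability $1-o(1)$.

\smallskip
\textbf{Condition (G3).} Call a set $A$ of one or two sites \emph{fast} if $\lambda_A>1+\delta$. Let $M=ne^{-(1+\delta)t/2}$, which exceeds $n^{1/3}$ for large $n$. If $A$ is fast, then $|Z^A_{t/2}(V)|$ has mean at most $M$. By Corollary \ref{cor:Z}(ii), outside an event of probability at most $n^2e^{-M/4}$, we have $|Z^A_{t/2}(V)|\leq2M$ for all fast sets.

If $A_{t-\ell}$ contains a fast set, then so does $A_{t/2}$. Outside the exceptional event, \eqref{eq:sandwich} then gives $N_{t/2}\leq2M$. By the Markov property and Corollary \ref{cor:tail},
\[
\bP_\xi\big(N_{t/2}\leq2M,\ T>t-\ell\big)\leq CMe^{-(t/2-\ell)}\leq CRe^{\ell-\delta t/2}\to0 .\qedhere
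\]
\end{proof}

\subsection{Reduction to a unique trap}

Condition (G3) says that two traps together absorb hardly faster than the worst single trap. We show that the walk cannot tell such traps apart.

\begin{lemma}\label{lem:two}
Let $x\neq x'$ satisfy $\lambda_{\{x,x'\}}\leq1+\delta$, with $0<\delta\leq1/2$. Then for all $y\in V$ and $r\geq1$,
\[
\PP_y\big(H_{x'}\leq r<H_x\big)\leq C\delta^{1/3}.
\]
\end{lemma}
\begin{proof}
We first bound the effective resistance between $x$ and $x'$. Let $g:V\to[0,1]$ be harmonic outside $\{x,x'\}$, with $g(x)=0$ and $g(x')=1$. Let $\varphi=\varphi_{\{x,x'\}}$. By Lemma \ref{lem:rw}(i) and (iv), $\scal\varphi\un\geq\sqrt n/2$. Exchanging $x$ and $x'$ replaces $g$ by $1-g$ and does not change $\D(g)$. To bound $\D(g)$, we may therefore assume that $\scal\varphi g\geq\sqrt n/4$.

For $b>0$, the function $\varphi+bg$ vanishes at $x$, and $\lambda_x\geq1$. Moreover $\scal\varphi{\Delta g}=0$. Hence
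\[
1+\delta+b^2\D(g)\geq\D(\varphi+bg)\geq\|\varphi+bg\|^2\geq1+\frac{b\sqrt n}2 .
\]
Choosing $b=\sqrt n/(4\D(g))$ gives $\D(g)\geq n/(16\delta)$. Since $g$ minimises $\D$ among functions with its values at $x$ and $x'$, every function $f$ satisfies
\begin{equation}\label{eq:resistance}
\big(f(x)-f(x')\big)^2\leq\frac{16\delta}n\,\D(f).
\end{equation}

Now let $0<h\leq1/2$. By the strong Markov property,
\[
\PP_y(H_{x'}\leq r<H_x)\leq\big(u^{x'}_{r-h}(y)-u^{x'}_r(y)\big)+u^x_h(x').
\]
The spectral theorem gives $\D(u^x_h)\leq n/(2eh)$, so the last term is at most $C\sqrt{\delta/h}$ by \eqref{eq:resistance}. For the first term, write $u^{x'}_a(y)=\scal{P^{x'}_{1/4}\un_y}{u^{x'}_{a-1/4}}$ for $a\geq1/2$. We have $\|P^{x'}_{1/4}\un_y\|\leq C/\sqrt n$ by Lemma \ref{lem:rw}(ii), and $\|\partial_au^{x'}_{a-1/4}\|\leq C\sqrt n$ by the spectral theorem. The first term is thus at most $Ch$. We conclude by taking $h=\delta^{1/3}/2$.
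\end{proof}

In view of Proposition \ref{prop:good}, we now restart the clock, and run the process for a time $\ell$ from a good configuration $\zeta$ with $S(\zeta)=s$. If $\zeta$ has no trap, then $T=0$ and $\xi(\ell)$ is within distance $4se^{-2\ell}=o(1)$ of equilibrium, by Lemma \ref{lem:ssep}. We therefore assume that $A=A(\zeta)$ is not empty. Write $B=B(\zeta)$, fix $x\in A$, and let $Z_r=Z^x_r(B)$.

For $1\leq r\leq\ell$, let $\Omega_r\in\mathcal F_r$ be the event that, by time $r$, each marker started in $B$ has visited either all the sites of $A$ or none of them. By (G1), (G3), \eqref{eq:few} and Lemma \ref{lem:two},
\begin{equation}\label{eq:Omega}
\bP_\zeta(\Omega_r^c)\leq C|B||A|^2\delta^{1/3}=o(1).
\end{equation}
On $\Omega_r$, we have $Z^A_r(B)=Z^{x'}_r(B)=Z_r$ for all $x'\in A$. By \eqref{eq:sandwich}, it follows that $Z_r\subset B_r$, with equality if $T>r$. Using \eqref{eq:few}, we obtain that on $\Omega_r$,
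\begin{equation}\label{eq:reduction}
|Z_r|\leq s\ \Longrightarrow\ T\leq r,\qquad\text{and}\qquad|Z_r|=s\ \Longrightarrow\ \xi(r)=\un_{Z_r}.
\end{equation}

It remains to describe $Z_r$. Set
\[
\kappa=\lambda_x,\qquad q=\frac{\varphi_x}{\scal{\varphi_x}\un},\qquad z=e^{-\kappa\ell}\scal{\varphi_x}{\un_B}\scal{\varphi_x}\un .
\]
The probability vector $q$ is the quasi-stationary distribution, and $P^x_rq=e^{-\kappa r}q$. For large $n$, (G3) and Lemma \ref{lem:rw}(iv) give
\begin{equation}\label{eq:q}
1\leq\kappa\leq3/2,\qquad\|q\|^2\leq4/n .
\end{equation}

\begin{lemma}\label{lem:PPP}
We have $0\leq z\leq\mu+o(1)$. For each fixed $a\geq0$, the law of $Z_{\ell-a}$ is within total variation distance $o(1)$ of that of the Poisson point process with intensity $ze^{\kappa a}q$.
\end{lemma}
\begin{proof}
Let $\rho_r=P^x_r\un_B$ and $r=\ell-a$. By Lemma \ref{lem:rw}(ii) and (G1), $\|\rho_r\|\leq\|\rho_1\|\leq C|B|/\sqrt n=o(1)$. Lemma \ref{lem:rw}(v), applied to $\rho_1$, gives
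\[
|\rho_r-ze^{\kappa a}q|\leq\sqrt n\,e^{-2(r-1)}\|\rho_1\|\leq C|B|e^{-2r}\leq CRe^{2a-\ell}=o(1).
\]
For $a=0$, (G2) and Lemma \ref{lem:mu} then show that $z=|\rho_\ell|+o(1)\leq\mu+o(1)$. In particular, $|\rho_r|$ is bounded for each fixed $a$. Splitting the integral \eqref{eq:err} at time $1$, and using Lemma \ref{lem:rw}(iii) on the first part,
\[
\Err^x_r(\un_B)\leq2e^{-2(r-1)}|B|+\tfrac12\|\rho_1\|^2=o(1).
\]
We conclude with Corollary \ref{cor:Z}(iv).
\end{proof}

\begin{proof}[Proof of \eqref{eq:poisson}]
By \eqref{eq:Omega}, \eqref{eq:reduction} and Lemma \ref{lem:PPP} with $a=0$, every good $\zeta$ with $S(\zeta)=s$ satisfies
\[
\bP_\zeta(T>\ell)\leq\PP(\Poi(\mu)>s)+o(1).
\]
By Proposition \ref{prop:good} and the Markov property at time $t-\ell$, the same bound holds for $p_{G,s}(t)$. Lemma \ref{lem:unique} gives the matching lower bound.
\end{proof}

\subsection{Profile of the mixing time}

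We must still check that no positive number of excess particles is worse for mixing than the critical case. The idea is that each of the $s$ particles left at time $T$ couples with equilibrium within an exponential time of rate $\kappa$. This is the time that it would have needed to be trapped, had the trap been deeper.

\begin{proposition}\label{prop:mix}
Let $s\geq1$ be fixed. Uniformly over good $\zeta$ with $S(\zeta)=s$,
\[
\dtv\big(\bP_\zeta(\xi(\ell)\in\cdot),\pi_s\big)\leq1-e^{-\mu}+o(1).
\]
\end{proposition}
\begin{proof}
We keep the notation of the previous subsection. Fix $a>0$ and an integer $I\geq1$, and let $h=a/I$. For $0\leq i\leq I$, set
\[
r_i=\ell-ih,\qquad z_i=ze^{\kappa ih}.
\]
Since $|Z_r|$ is non-increasing in $r$, the following events are disjoint:
\[
E_i=\{|Z_{r_{i+1}}|>s,\ |Z_{r_i}|=s\}\quad(0\leq i<I),\qquad E_I=\{|Z_{r_I}|\leq s\}.
\]
Below, $F$ and $F'$ range over the subsets of $V$ of size $s$. Let $\alpha_i=\bP_\zeta(E_i)$ and $\nu_i(F)=\bP_\zeta(E_i,\ \xi(\ell)=\un_F)$. As $\sum_i\alpha_i\leq1$,
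\begin{equation}\label{eq:overlap}
1-\dtv\big(\bP_\zeta(\xi(\ell)\in\cdot),\pi_s\big)\geq\sum_{i=0}^IO_i,\qquad\text{where}\quad O_i=\sum_F\min\big(\nu_i(F),\alpha_i\pi_s(F)\big).
\end{equation}
We write $\approx$ between two functions of $F$ when the sum over $F$ of their absolute difference is $o(1)$, with $a$ and $I$ fixed. We will use that for $f\geq0$ with $|f|\leq1$,
\begin{equation}\label{eq:distinct}
|f|^s-s^2\|f\|^2\leq s!\sum_Ff^F\leq|f|^s .
\end{equation}

\textbf{The term $i=I$.} On $E_I\cap\Omega_{r_I}$, the process is ergodic at time $\ell-a$, by \eqref{eq:reduction}. By \eqref{eq:Omega} and Lemmas \ref{lem:ssep} and \ref{lem:PPP},
\begin{equation}\label{eq:OI}
O_I\geq\PP(\Poi(z_I)\leq s)-4se^{-2a}-o(1).
\end{equation}

\textbf{The terms $i<I$.} By the Markov property of $Z$,
\[
\bP_\zeta(E_i,\ Z_{r_i}=F)=\bP_\zeta(Z_{r_i}=F)-\sum_{F'}\bP_\zeta(Z_{r_{i+1}}=F')\,Q^x_h(F',F).
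\]
Lemma \ref{lem:liggett}(ii) and \eqref{eq:q} give $Q^x_hq^\bullet(F)\approx e^{-\kappa hs}q^F$. Together with Lemma \ref{lem:PPP} and the symmetry of $Q^x_h$, this yields
\[
\bP_\zeta(E_i,\ Z_{r_i}=F)\approx e^{-z_i}z_i^sq^F-e^{-z_{i+1}}z_{i+1}^se^{-\kappa hs}q^F=(e^{-z_i}-e^{-z_{i+1}})\,z_i^s\,q^F .
\]
Summing over $F$ and using \eqref{eq:distinct}, we get $\alpha_i=(e^{-z_i}-e^{-z_{i+1}})z_i^s/s!+o(1)$.

On $E_i\cap\Omega_{r_i}$, we have $\xi(r_i)=\un_{Z_{r_i}}$ by \eqref{eq:reduction}, and the process then evolves as a SSEP during a time $ih$. By the Markov property, \eqref{eq:Omega} and Lemma \ref{lem:liggett}(ii) with $A=\emptyset$,
\[
\nu_i(F)\approx\alpha_i\,s!\,(P_{ih}q)^F .
\]
Let $f_i=\min(P_{ih}q,1/n)$. Both $s!(P_{ih}q)^F$ and $\pi_s(F)=\binom ns^{-1}$ are at least $s!f_i^F$. By \eqref{eq:distinct}, $O_i\geq\alpha_i|f_i|^s-o(1)$. Moreover, by $\gamma\geq2$ and \eqref{eq:q},
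\[
1-|f_i|=\frac12\Big|P_{ih}q-\frac1n\Big|\leq\frac{\sqrt n}2\,e^{-2ih}\Big\|q-\frac1n\Big\|\leq\frac{\sqrt3}2\,e^{-2ih}\leq e^{-\kappa ih}.
\]
Since $z_i(1-e^{-\kappa ih})=z_i-z$, we obtain
\begin{equation}\label{eq:Oi}
O_i\geq(e^{-z_i}-e^{-z_{i+1}})\frac{(z_i-z)^s}{s!}-o(1).
\end{equation}

\textbf{Conclusion.} We have $z_{i+1}-z_i\leq2hz_I$, and $z_I\leq(\mu+1)e^{2a}$ for large $n$. The sum of \eqref{eq:Oi} over $i<I$ is therefore a Riemann sum, and
\[
\sum_{i<I}O_i\geq\int_z^{z_I}e^{-\omega}\frac{(\omega-z)^s}{s!}\,d\omega-C_{a,s,v}\,h-o(1).
\]
In \eqref{eq:OI}, we write
\[
\PP(\Poi(z_I)\leq s)=\int_{z_I}^\infty e^{-\omega}\frac{\omega^s}{s!}\,d\omega\geq\int_{z_I}^\infty e^{-\omega}\frac{(\omega-z)^s}{s!}\,d\omega .
\]
The two integrals add up to $\int_z^\infty e^{-\omega}(\omega-z)^s\,d\omega/s!=e^{-z}$, and $z\leq\mu+o(1)$. Hence
\[
\sum_{i=0}^IO_i\geq e^{-\mu}-4se^{-2a}-C_{a,s,v}\,h-o(1).
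\]
We insert this in \eqref{eq:overlap}, and let $n\to\infty$, then $I\to\infty$, and finally $a\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gumbel}]
By Lemma \ref{lem:critical} and \eqref{eq:poisson} with $s=0$, we have $p_G(t)=d_{G,0}(t)\to1-e^{-\mu}$. For each fixed $s\geq1$, Propositions \ref{prop:good} and \ref{prop:mix} and the Markov property at time $t-\ell$ give $\limsup d_{G,s}(t)\leq1-e^{-\mu}$. Finally, by \eqref{eq:ds}, $d_{G,s}(t)\leq CR/\sqrt{s+1}$ for all $s$. This is less than $1-e^{-\mu}$ as soon as $s$ exceeds a constant that depends only on $v$. Hence $d_G(t)\to1-e^{-\mu}$, and the proof of Theorem \ref{thm:profile} is complete.
\end{proof}

\appendix

\section{Estimates for the killed random walk}
\label{app:rw}

We prove Lemma \ref{lem:rw}. Write $\bar f=\scal f\un/n$. For any function $f$ and any site $x$, the function $f-f(x)$ vanishes at $x$. As $\lambda=1$,
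\begin{equation}\label{eq:basic}
\|f-\bar f\|^2+n\big(f(x)-\bar f\big)^2=\|f-f(x)\|^2\leq\D(f).
\end{equation}

(i) Averaging \eqref{eq:basic} over $x$ gives $2\|f-\bar f\|^2\leq\D(f)$, that is, $\gamma\geq2$.

\smallskip
(ii) Since $be^{-2bt}\leq1/(2et)$ for $b\geq0$, the spectral theorem gives $\D(P_tf)\leq\|f\|^2/(2et)$. Applying \eqref{eq:basic} to $P_tf$ at the site $y$,
\[
\Big\langle P_t\un_y-\frac1n,f\Big\rangle^2=\big(P_tf(y)-\bar f\big)^2\leq\frac{\|f\|^2}{2etn}.
\]
Hence $\|P_t\un_y\|^2=\frac1n+\|P_t\un_y-\frac1n\|^2\leq\frac1n+\frac1{2etn}$. The other inequality holds because $0\leq P^A_t\un_y\leq P_t\un_y$.

\smallskip
(iii) The first two bounds follow from the spectral theorem. The third is trivial for $t\leq1/2$. For $t>1/2$, by (ii) and $\lambda_A\geq1$,
\[
u^A_t(y)=\scal{P^A_{1/2}\un_y}{u^A_{t-1/2}}\leq\sqrt{1+1/e}\;e^{-(t-1/2)}\leq2e^{-t}.
\]

(iv) We have $\lambda_A=\D(\varphi_A)\geq\gamma\|\varphi_A-\bar\varphi_A\|^2=\gamma\big(1-\scal{\varphi_A}\un^2/n\big)$. The second bound is obtained by keeping only the first term in the spectral expansion of $\scal\un{P^A_t\un}$.

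\smallskip
(v) For $n=2$ the left-hand side is zero. Otherwise, the span of the first two Dirichlet eigenfunctions on $V\setminus x$ contains a non-zero function of mean zero. The second Dirichlet eigenvalue is therefore at least $\gamma\geq2$, and the bound follows from the spectral theorem. \qed

\section{Upper bound for the mixing time of the SSEP}
\label{app:ssep}

We prove Lemma \ref{lem:ssep} with the coupling of \cite[Chapter 14]{AF}, which is also used on the ring in \cite[Appendix B]{EM24}. Consider two stirring processes with $s$ labelled particles. The first, $(X^1,\dots,X^s)$, starts from the given configuration. The second, $(Y^1,\dots,Y^s)$, starts from a uniform tuple of distinct sites, and is thus stationary. On an edge, the two processes use the same clock if $X^i=Y^i$ is an endpoint of this edge for some $i$. They use independent clocks otherwise.

Once $X^i$ and $Y^i$ have met, they stay together. Before they meet, they could only jump at the same time through the edge $\{X^i,Y^i\}$. No matched pair can sit on an endpoint of this edge, so it has independent clocks. Until their meeting time, $X^i$ and $Y^i$ therefore move as two independent random walks, started from a fixed site $y$ and from a uniform site.

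Let $f:V\times V\to\R$ vanish on the diagonal. Then $f(\cdot,y')$ and $f(y',\cdot)$ vanish at $y'$, so that
\[
\sum_{y'\in V}\big\{\D(f(\cdot,y'))+\D(f(y',\cdot))\big\}\geq2\sum_{y',y''}f(y',y'')^2 .
\]
The semigroup of two independent walks killed on the diagonal thus has $\ell^2$ operator norm at most $e^{-2t}$. At time $1/2$, the law of the killed pair is bounded by the product of $P_{1/2}\un_y$ and the uniform law. By Lemma \ref{lem:rw}(ii), its $\ell^2$ norm is at most $\sqrt{1+1/e}/n$. By the Cauchy--Schwarz inequality on $V\times V$, for $t\geq1/2$,
\[
\PP(X^i_t\neq Y^i_t)\leq\sqrt{1+1/e}\;e^{-2(t-1/2)}\leq4e^{-2t}.
\]
The bound $4e^{-2t}$ is trivial for $t<1/2$. A union bound over $i$ proves the lemma. \qed

\end{document}
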